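\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[theorem]
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\lv}[2]{\langle #1\rangle_{#2}}

\begin{document}
\title{MISO Broadcast Channel with Evolving CSIT:\\ The DoF Region for Every Quality of Delayed Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the two-user MISO broadcast channel with coherence period $T$. The transmitter's estimate of the channel of user $i$ improves during the block, with average quality exponent $\bar\alpha^{(i)}$, and reaches quality $\beta^{(i)}$ after the block. Chen and Elia found the degrees-of-freedom (DoF) region when the delayed quality exceeds a threshold, equal to $\frac{1+2\bar\alpha}{3}$ in the symmetric case. Below the threshold they gave an inner bound with the extra constraint $d_1+d_2\le 1+\min_i\beta^{(i)}$. The known converse for such a constraint does not apply when $T\ge2$.

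We show that their inner bound is the DoF region for every $T$ and all exponents. The proof uses one outside result, the Kakeya maximal estimate in $\R^{2T+1}$, which follows from a recently reported proof of the local smoothing conjecture. An input of this kind is unavoidable: we prove that the optimality of the inner bound is equivalent to a Kakeya estimate for complex lines in $\C^{T+1}$.

We also prove two parts of the result without any such input. The inner bound is optimal whenever $\beta^{(1)}=\beta^{(2)}\ge 4/9$, and the Chen--Elia threshold is necessary as well as sufficient, for every $T$ and all exponents.
\end{abstract}

\section{Introduction}
\subsection{Channel model}
A transmitter with $M\ge2$ antennas sends independent messages $W_1,W_2$ to two single-antenna users. In slot $t=1,\dots,T$ of block $\ell$, the users receive
\[
y^{(1)}_{\ell,t}=h_\ell^\T x_{\ell,t}+\zeta^{(1)}_{\ell,t},\qquad
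y^{(2)}_{\ell,t}=g_\ell^\T x_{\ell,t}+\zeta^{(2)}_{\ell,t}.
\]
The noises are i.i.d.\ $\CN(0,1)$, and the average input power is at most $P$. The channels $h_\ell,g_\ell\sim\CN(0,I_M)$ are independent across users and blocks. The DoF region $\Dc$ consists of the limits of $(R_1,R_2)/\log P$, for achievable rate pairs, along sequences $P\to\infty$.

\subsection{Effects of feedback delay and quality}
Maddah-Ali and Tse \cite{MAT} showed that perfect but outdated channel state information at the transmitter (CSIT) raises the DoF per user from $1/2$ to $2/3$. Yang et al.\ \cite{YKGY} and Gou and Jafar \cite{GJ} added current estimates of a fixed quality $\alpha$ and obtained $\frac{2+\alpha}{3}$. The $K$-user version, still with perfect delayed CSIT, is in \cite{KGZE}.

Chen and Elia \cite{CE12} let the current quality evolve during the block, and let the delayed estimates be imperfect. In the symmetric case they found $\Dc$ for $\beta\ge\frac{1+2\bar\alpha}{3}$. For smaller $\beta$ they gave only an inner bound, whose new constraint is $d_1+d_2\le1+\beta$. Their later work \cite{CE13} extends both statements to users with unequal feedback.

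For $T=1$ the missing converse is essentially due to Davoodi and Jafar \cite{DJ}: one gives the delayed estimates to the transmitter in advance and applies their aligned images bound. That bound needs the channel coefficients of different slots to have a bounded joint density, which fails as soon as a coefficient is held for two slots. This restriction matters, since coherence time changes the DoF of some networks \cite{DJ2}. CSIT can evolve within a block only when $T\ge2$, and for that case we know of no earlier outer bound that depends on $\beta$. We therefore ask:
\begin{itemize}
\item Is the inner bound of \cite{CE12,CE13} optimal below the threshold?
\item Can less delayed feedback than the threshold give the performance of perfect delayed CSIT?
\item What makes $T\ge2$ harder than $T=1$?
\end{itemize}

The last question has a geometric answer. Two antennas send a pair $(p,q)\in\C^T\times\C^T$ in one block, and a user with unknown gain ratio $z$ sees $q+zp$. As $z$ varies, this traces a line with direction $p$. A codebook that one user can resolve, but which takes little room at the other, is thus a family of lines with distinct directions and a small union. Ruling out such families is the Kakeya problem in dimension $T+1$.

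\subsection{Quantification of CSIT quality}
At slot $t$ the transmitter holds an estimate $\hat g_{\ell,t}$ of $g_\ell$, and after the block it holds a delayed estimate $\hat g_{\ell,T+1}$. The error $g_\ell-\hat g_{\ell,t}$ is $\CN(0,P^{-\alpha^{(2)}_t}I_M)$ and is independent of $\hat g_{\ell,1},\dots,\hat g_{\ell,t}$. The estimates $\hat h_{\ell,t}$ and exponents $\alpha^{(1)}_t$ of user 1 are defined in the same way. We write
\[
0\le\alpha^{(i)}_1\le\dots\le\alpha^{(i)}_T\le\alpha^{(i)}_{T+1}=\beta^{(i)}\le1,\qquad
\bar\alpha^{(i)}=\frac1T\sum_{t=1}^T\alpha^{(i)}_t .
\]
The channel data (a channel together with its estimates) are independent across users and i.i.d.\ across blocks. The input depends on the messages and on the estimates received so far. The receivers know the collection $\Omega$ of all channel data.

\subsection{Structure of paper}
Section~\ref{sec:res} states the results. Section~\ref{sec:scheme} turns any counterexample to the Kakeya estimate into a communication scheme. Section~\ref{sec:outer} proves the outer bounds. Appendix~\ref{app:kak} proves two lemmas on tubes, and Appendix~\ref{app:cor} proves the corollaries.

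\subsection{Notation and conventions}
Logarithms are in base 2. We write $[x]$ for the coordinatewise rounding of $x$ to Gaussian integers, and $\mathsf h$ for differential entropy. Inside $H(\cdot)$ and $I(\cdot\,;\cdot)$, a complex signal stands for its rounding, on either side of the conditioning bar. The symbol $|\cdot|$ denotes modulus, cardinality or Lebesgue measure, as appropriate.

\section{DoF region of the MISO BC with evolving CSIT}\label{sec:res}
Let $\Dc^\star$ be the set of nonnegative pairs with
\begin{gather}
d_1\le1,\quad d_2\le1,\quad 2d_1+d_2\le2+\bar\alpha^{(1)},\quad d_1+2d_2\le2+\bar\alpha^{(2)},\label{eq:old}\\
d_1+d_2\le1+\min\{\beta^{(1)},\beta^{(2)}\}.\label{eq:sum}
\end{gather}
We use the following result of \cite[Proposition 1]{CE13}: $\Dc^\star\subseteq\Dc$ for all exponents. The bounds \eqref{eq:old} are known to be necessary \cite{CE12,CE13}, and we reprove this along the way. The open issue is \eqref{eq:sum}.

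\subsection{Arbitrary current and delayed CSIT}
The Kakeya maximal estimate in $\R^m$, in its dual form, is the following statement.

\smallskip\noindent
$(\mathsf M_m)$ \emph{For every $\varepsilon>0$ there is $C_\varepsilon$ such that, for $0<\delta<1$, every family of $\delta$-neighborhoods $\tau$ of unit segments in $\R^m$ with $\delta$-separated directions satisfies}
\[
\int\Big(\sum_\tau 1_\tau\Big)^{\frac{m}{m-1}}\le C_\varepsilon\,\delta^{-\varepsilon}\sum_\tau|\tau| .
\]

\begin{remark}\label{rem:status}
C\'ordoba \cite{Cor} proved $(\mathsf M_2)$. Wang and Zahl \cite{WZ} proved the Kakeya set conjecture in $\R^3$, and $(\mathsf M_3)$ is the subject of the preprint \cite{OAI}. In every dimension, $(\mathsf M_m)$ follows from the local smoothing conjecture, by way of the Bochner--Riesz and restriction conjectures (see \cite{Tao}). Kulkarni \cite{Kul} reports that a recent OpenAI manuscript on local smoothing settles the Kakeya problem in all dimensions. We know that manuscript only through this report and have not checked it. We therefore keep $(\mathsf M_{2T+1})$ visible in the statement below.
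\end{remark}

\begin{theorem}\label{thm:main}
Given $(\mathsf M_{2T+1})$, the DoF region with coherence period $T$ is $\Dc=\Dc^\star$, for all $M\ge2$ and all quality exponents.
\end{theorem}

The next two corollaries rest on the same input. The first shows that the sufficient conditions in \cite{CE12} for a target DoF are also necessary.

\begin{corollary}\label{cor:target}
If the users share the values $\bar\alpha$ and $\beta$, then a symmetric DoF $d'\le1$ is achievable if and only if $\bar\alpha\ge3d'-2$ and $\beta\ge2d'-1$.
\end{corollary}

\begin{corollary}\label{cor:K}
In the same model with $K$ users, taken in any order, $d_1+\dots+d_K\le1+\beta^{(2)}+\dots+\beta^{(K)}$.
\end{corollary}

For Gaussian estimation errors, this extends the $K$-user bound of \cite{DJ} to every coherence period.

\subsection{Equivalence with a Kakeya estimate}
Let $Q=[0,1]+i[0,1]$. Take a nonempty set $\Pc\subset\mathbb Z[i]^T$ and a map $\phi:\Pc\to\C^T$, with $\|p\|\le N$ and $\|\phi(p)\|\le N$ for all $p\in\Pc$. These define tubes
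\[
\tau_p=\{(z,w)\in Q\times\C^T:\ w-\phi(p)-zp\in Q^T\},
\]
each of measure 1. The Kakeya estimate for complex lines is the following statement.

\smallskip\noindent
$(\mathsf K_T)$ \emph{For every $\eta>0$, all sufficiently large $N$, and all such $\Pc,\phi$, every measurable $E$ with $\sum_p|E\cap\tau_p|\ge\eta|\Pc|$ has $|E|\ge N^{-\eta}|\Pc|$.}

\begin{theorem}\label{thm:equiv}
Fix $T$ and $M\ge2$. Then $\Dc=\Dc^\star$ for all quality exponents if and only if $(\mathsf K_T)$ holds.
\end{theorem}

Theorem~\ref{thm:main} follows from this and from the next lemma, proved in Appendix~\ref{app:kak}.

\begin{lemma}\label{lem:MK}
$(\mathsf M_{2T+1})$ implies $(\mathsf K_T)$.
\end{lemma}

\begin{remark}
The ``only if'' part of Theorem~\ref{thm:equiv} is the one place where we use that the DoF may be attained along a subsequence of powers. All our outer bounds also hold when full limits are required.
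\end{remark}

\subsection{Results that need no Kakeya estimate}
The next two theorems hold for every $T$ and are independent of Remark~\ref{rem:status}.

\begin{theorem}\label{thm:49}
Every pair in $\Dc$ satisfies $d_1+d_2\le1+\max\{\beta^{(1)},\beta^{(2)},4/9\}$. In particular, $\Dc=\Dc^\star$ whenever $\beta^{(1)}=\beta^{(2)}\ge4/9$, for arbitrary current exponents.
\end{theorem}

\begin{example}
Let both users have $\bar\alpha=1/3$ and $\beta=1/2$. The results of \cite{CE12} place the sum DoF between $3/2$ and $14/9$. By Theorem~\ref{thm:49} it equals $3/2$. The theorem also shows that the target $d'=7/9$, used throughout \cite{CE12}, cannot be met with a common $\beta<5/9$, however the feedback is timed.
\end{example}

\begin{theorem}\label{thm:face}
There is a constant $C_T$, depending only on $T$, such that every pair in $\Dc$ satisfies
\[
d_1+d_2\le1+\beta^{(2)}+C_T\sqrt{2+\bar\alpha^{(2)}-d_1-2d_2}\,,
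\]
as well as the same bound with the users interchanged.
\end{theorem}

\begin{corollary}\label{cor:thr}
Let $\bar\alpha^{(2)}\le\bar\alpha^{(1)}$. Then $\Dc$ equals the region \eqref{eq:old} of perfect delayed CSIT if and only if
\[
\min\{\beta^{(1)},\beta^{(2)}\}\ge\min\Big\{\frac{1+\bar\alpha^{(1)}+\bar\alpha^{(2)}}3,\ \frac{1+\bar\alpha^{(2)}}2\Big\}.
\]
In the symmetric case the condition is $\beta\ge\frac{1+2\bar\alpha}3$.
\end{corollary}

\begin{example}
Without current CSIT, the sum DoF $4/3$ of \cite{MAT} needs $\beta^{(1)},\beta^{(2)}\ge1/3$, for every coherence period.
\end{example}

\section{A communication scheme from a Kakeya counterexample}\label{sec:scheme}
We prove the ``only if'' part of Theorem~\ref{thm:equiv}. Give user 1 all exponents equal to 1, and user 2 all exponents equal to 0. Then \eqref{eq:sum} reads $d_1+d_2\le1$.

Suppose that $(\mathsf K_T)$ fails. Then, for some $\eta>0$ and arbitrarily large $N$, there are $\Pc,\phi,E$ with $\sum_p|E\cap\tau_p|\ge\eta|\Pc|$ and $|E|<N^{-\eta}|\Pc|$. Let $p$ be uniform on $\Pc$ and let $q=\phi(p)$.

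\subsubsection{Compression of the interference}
Let $z$ and $\xi$ be independent and uniform on $Q$ and $Q^T$, and put $w=q+zp+\xi$. The pair $(z,w)$ always lies in $\bigcup_p\tau_p$, which has measure at most $|\Pc|$. It lies in $E$ with probability at least $\eta$. Hence
\[
\mathsf h(w|z)=\mathsf h(z,w)\le1+\log|\Pc|-\eta^2\log N.
\]
Also $\mathsf h(w|z)=I(p;w|z)\ge H(q+zp|z)-O(1)$, where here $w$ and $z$ are unrounded. So the function $\gamma(z)=\log|\Pc|-H(q+zp)$, which is nonnegative on all of $\C$, satisfies
\begin{equation}\label{eq:gamma}
\int_Q\gamma(z)\,dz\ge\eta^2\log N-O(1).
\end{equation}

\subsubsection{Transmission}
Set $P=3N^2$ and $\hat h=\hat h_{\ell,1}$. Let $b_1=\hat h^*/\|\hat h\|$, and let $b_2$ be a unit vector with $\hat h^\T b_2=0$. In each block the transmitter sends
\[
x_{\ell,t}=b_1p_t+b_2(q_t+a_t),\qquad t=1,\dots,T.
\]
The vector $p$ carries $W_1$, and $a\sim\CN(0,N^2I_T)$ carries $W_2$. The two random codebooks are independent and span many blocks. Each user treats the other's codeword as noise.

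\subsubsection{DoF calculation}
User 1 receives $\|\hat h\|p$ plus a disturbance of bounded power, and so obtains $\log|\Pc|-O(1)$ bits per block.

User 2 divides its signal by $g_\ell^\T b_2$ and sees $a+q+zp$ plus scaled noise, where now $z=g_\ell^\T b_1/g_\ell^\T b_2$. The entropy of this observation is at least $\mathsf h(a)$. Given $a$, it is at most $H(q+zp|z)+O(1)$, because $\E\log(1+|g_\ell^\T b_2|^{-2})$ is finite. So user 2 obtains at least $T\log P-\log|\Pc|+\E\gamma(z)-O(1)$ bits per block.

The density of $z$ is $\pi^{-1}(1+|z|^2)^{-2}$, which is at least $1/(9\pi)$ on $Q$. By \eqref{eq:gamma}, along a subsequence of these powers,
\[
d_1+d_2\ge1+\frac{\eta^2}{18\pi T}>1 .
\]
Thus $\Dc\ne\Dc^\star$. \hfill$\blacksquare$

\section{Outer bounds}\label{sec:outer}
\subsection{Basic notation and conventions}
Fix a reliable code over $L$ blocks, with $L$ large, and let $n=LT$. All entropies are conditioned on $\Omega$. We write $A\lesssim B$ if $A\le B+O(\log\log P)$ per channel use involved, and $A\approx B$ if this holds in both directions. The implied constants do not depend on $P$, $L$ or the code.

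We use one rounding rule without further comment. Suppose $w=\sum_ic_iw_i+e$ in $\C^d$, with a bounded number of terms, and $|c_i|,\|e\|_\infty\le B$ with $B\ge1$. Counting lattice points gives
\[
H(w|w_1,w_2,\dots)\le2d\log B+O(d).
\]
The bound $B$ may be proportional to $1+\|h_\ell\|$ in block $\ell$, since $\E\log(1+\|h_\ell\|)$ is finite.

As in \cite{DJ}, we first pass to bounded inputs and discrete outputs. Write $x_{\ell,t}=\sqrt P\,j_{\ell,t}+\bar x_{\ell,t}$ with $j_{\ell,t}=[x_{\ell,t}/\sqrt P]$. Then $\|\bar x_{\ell,t}\|\le\sqrt{MP}$, and the power constraint gives $H(j)=O(n)$. Define
\[
u_{\ell,t}=[h_\ell^\T\bar x_{\ell,t}],\qquad v_{\ell,t}=[g_\ell^\T\bar x_{\ell,t}],\qquad Z=(u,v).
\]
Given $(u,j,\Omega)$, the output of user 1 is a known quantity plus a bounded error plus noise, so it carries only $O(n)$ further bits. The same holds for user 2. Fano's inequality gives $nR_1\lesssim I(W_1;u)$ and $nR_2\lesssim I(W_2;v)$. Since $H(u),H(v)\lesssim n\log P$, we get $d_1,d_2\le1$ and
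\begin{equation}\label{eq:fano}
nR_1\lesssim H(u|W_2),\qquad nR_2\lesssim n\log P-H(v|W_2).
\end{equation}

\emph{From now on all entropies are also conditioned on $W_2$}, except where a message is displayed. We abbreviate $\alpha_t=\alpha^{(2)}_t$ and $\bar\alpha=\bar\alpha^{(2)}$, and we fix any $\beta\in[\beta^{(2)},1]$. Set
\[
\rho_t=\frac{P^{-\alpha_t/2}}{\log P}\quad(t\le T),\qquad\rho=\rho_{T+1}=\frac{P^{-\beta/2}}{\log P}.
\]
The rounding rule gives
\begin{equation}\label{eq:scale}
H(u_{\ell,t}|\rho_tu_{\ell,t})\lesssim\alpha_t\log P,\qquad H(u)\lesssim H(\rho u)+n\beta\log P .
\end{equation}
We write $u_\ell$ for block $\ell$, $u_\ell^t$ for its first $t$ slots, and $u_{<\ell}$ for the earlier blocks. A \emph{past variable} for block $\ell$ is a variable generated from $W_2$, from the signals and channel data of earlier blocks, and from independent randomness.

\subsection{Shifting the channel of user 2}
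We compare user 2 with virtual users that the transmitter cannot tell from it, an idea from \cite{WSK,TJSP}. Here the virtual channel is a small shift of $g_\ell$ in the direction of $h_\ell$.

\begin{lemma}\label{lem:shift}
The following hold uniformly in $|r|\le2$ and $0<c\le1$.
\begin{enumerate}
\item[(a)] If $U$ is a past variable for block $\ell$, $t\le T+1$ and $s\le\min\{t,T\}$, then $H(v_\ell^s+r\rho_tu_\ell^s|U)\approx H(v_\ell^s|U)$.
\item[(b)] If $U$ is a function of $u$ and of the blocks $v_{\ell'}$ with $\ell'\ne\ell$, then $H(c(v_\ell+r\rho u_\ell)|U)\approx H(cv_\ell|U)$.
\item[(c)] If $U$ is a function of $u$, then $H(c(v+r\rho u)|U)\approx H(cv|U)$.
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
In (a) take $c=1$, and in (b) take $t=T+1$ and $s=T$. Let $e=g_\ell-\hat g_{\ell,t}$. Let $\Omega'$ be $\Omega$ without $g_\ell$ and without the estimates of $g_\ell$ later than $t$. Then $e$ is independent of $\Omega'$, and the law of $(W_2,U,\bar x_\ell^s)$ given $\Omega$ depends only on $\Omega'$.

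So the right side is $\E F(e,\Omega')$ for a function $F$ satisfying
\[
0\le F\le T\log P+2T\log(1+\|\hat g_{\ell,t}+e\|)+O(1).
\]
Up to rounding, the left side is $\E F(e+r\rho_th_\ell,\Omega')$. Given $\Omega'$, Pinsker's inequality bounds the total variation distance between $e$ and $e+r\rho_th_\ell$ by $2\|h_\ell\|/\log P$. The shift therefore changes the mean of $\min\{F,T\log P\}$ by $O(1)$. The remainder of $F$ has mean $O(1)$ with or without the shift. This proves (a) and (b).

For (c), shift one block at a time and apply (b), conditioning on $U$ and the other blocks.
\end{IEEEproof}

\begin{lemma}\label{lem:block}
Let $U$ be a past variable for block $\ell$, and define
\[
\theta_t=2H(v_{\ell,t}|v_\ell^{t-1},U)+\alpha_t\log P-H(Z_{\ell,t}|Z_\ell^{t-1},U).
\]
Then $\theta_t\gtrsim0$ for each $t$. Consequently
\[
\Theta_\ell(U):=\sum_t\theta_t=2H(v_\ell|U)+T\bar\alpha\log P-H(Z_\ell|U)\gtrsim0 .
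\]
\end{lemma}
\begin{IEEEproof}
Drop $\ell$ and $U$, and let $w=v+\rho_tu$. By \eqref{eq:scale}, and because $w^{t-1}$ is a function of $Z^{t-1}$,
\[
H(Z_t|Z^{t-1})\lesssim H(v_t|v^{t-1})+H(w_t|w^{t-1})+\alpha_t\log P .
\]
Lemma~\ref{lem:shift}(a), with $s=t$ and $s=t-1$, gives $H(w_t|w^{t-1})\approx H(v_t|v^{t-1})$.
\end{IEEEproof}

Taking $U=v_{<\ell}$ and summing over blocks gives $H(Z)\lesssim2H(v)+n\bar\alpha\log P$. With \eqref{eq:fano}, this yields $d_1+2d_2\le2+\bar\alpha^{(2)}$. By symmetry, all of \eqref{eq:old} holds.

\subsection{Proof of Theorem~\ref{thm:equiv}: the Kakeya estimate suffices}
We need an entropy form of $(\mathsf K_T)$, proved in Appendix~\ref{app:kak}. Entropy forms of the related arithmetic Kakeya conjecture appear in \cite{GR}.

\begin{lemma}\label{lem:EK}
Assume $(\mathsf K_T)$. For every $\eta>0$ there is $C_\eta$ such that, for all $N\ge2$ and all finitely valued random $p,q\in\C^T$ with $\|p\|,\|q\|\le N$,
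\[
H(p)\le\int_QH(q+zp)\,dz+\eta\log N+C_\eta .
\]
\end{lemma}

Fix $\eta>0$ and a block $\ell$, and let $U=(v_{<\ell},\rho u_{>\ell})$. For each value of $(U,W_2,\Omega)$, apply Lemma~\ref{lem:EK} to $p=\rho u_\ell$ and $q=v_\ell$, with $N=O((1+\|h_\ell\|+\|g_\ell\|)\sqrt P)$. Averaging, and then using Lemma~\ref{lem:shift}(b), we get
\[
H(\rho u_\ell|U)\lesssim\int_QH(v_\ell+z\rho u_\ell|U)\,dz+\eta\log P\approx H(v_\ell|U)+\eta\log P .
\]
Adding $H(U)$ to both sides gives
\[
H(v_{<\ell},\rho u_{\ge\ell})\lesssim H(v_{\le\ell},\rho u_{>\ell})+\eta\log P .
\]
These inequalities telescope over $\ell$. Together with \eqref{eq:scale} they give
\begin{equation}\label{eq:pair}
H(u|W_2)\lesssim H(v|W_2)+n(\beta+\eta)\log P .
\end{equation}
Take $\beta=\beta^{(2)}$, use \eqref{eq:fano}, and let $P\to\infty$ and then $\eta\to0$. This gives $d_1+d_2\le1+\beta^{(2)}$. Interchanging the users gives \eqref{eq:sum}, so $\Dc=\Dc^\star$. \hfill$\blacksquare$

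\subsection{A sum-difference lemma}
The remaining proofs replace $(\mathsf K_T)$ by elementary inequalities. Let $p,q$ be finitely valued random vectors, with $q$ having Gaussian integer entries. Define
\[
\mu=\sup_{|r|\le1}H(q+rp),\qquad\sigma(p,q)=2\mu-H(p,q).
\]
Write $\sigma=\sigma(p,q)$. Since $q$ and $q+p$ determine the pair,
\begin{equation}\label{eq:basic}
\sigma\gtrsim0,\qquad H(q)\gtrsim\mu-\sigma,\qquad H(p|q)\ge\mu-\sigma .
\end{equation}
Let $\tilde p$ be a copy of $p$ that is conditionally independent of $p$ given $q$. Part (a) below is an entropy version of the four-slope argument of Katz and Tao \cite{KT}. Part (b) shows that a small $\sigma$ survives a rescaling of $p$, once a suitable variable generated from $q$ is revealed.

\begin{lemma}\label{lem:KT}
The following hold, also when every entropy is conditioned on a further variable.
\begin{enumerate}
\item[(a)] $H(p)\lesssim\mu+3\sigma$ and $I(p;q)\lesssim4\sigma$.
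\item[(b)] Let $0<\epsilon\le1$ and $V=[q+\epsilon\tilde p]$. Then $\sigma(\epsilon p,q\,|V)\lesssim23\sigma$, and for $|r|\le1$,
\[
H(V|q+r\epsilon p)\lesssim H(V|q)+11\sigma .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
For $|r|\le1$ and either choice of sign,
\[
\nu_r:=\tilde p-rp+2q=\mp r(q\pm p)+(2\pm r)\Big(q+\frac{\tilde p}{2\pm r}\Big).
\]
So each of the two pairs $(q\pm p,\ q+\tilde p/(2\pm r))$ determines $\nu_r$. Each pair has entropy at most $2\mu$, and together they determine $(p,\tilde p,q)$. By submodularity, $H(\nu_r)+H(p,\tilde p,q)\lesssim4\mu$. Since $H(p,\tilde p,q)=2H(p,q)-H(q)\ge3\mu-2\sigma$, we obtain
\begin{equation}\label{eq:nu}
H(\nu_r)\lesssim\mu+2\sigma .
\end{equation}

(a) Let $w=q-p/2$, so that $\nu_1=\tilde p+2w$. Then $H(\tilde p|w)\lesssim\mu+2\sigma$. Also $I(\tilde p;w)\le I(q;w)\lesssim\sigma$. Adding these gives the first claim, and \eqref{eq:basic} gives the second.

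(b) Let $\Delta=\tilde p-rp$ and $e=H(\epsilon p|q)$. By data processing, \eqref{eq:nu} and \eqref{eq:basic},
\[
I(\epsilon\Delta;p|q)\lesssim I(\Delta;p|q)\lesssim H(\nu_r)-H(p|q)\lesssim3\sigma .
\]
By conditional independence and (a),
\[
I(\epsilon\Delta;q)\lesssim I(p,\tilde p;q)\le2I(p;q)\lesssim8\sigma .
\]
Finally $H(\epsilon\Delta|p,q)\approx e$. Adding the three terms gives $H(\epsilon\Delta)\lesssim e+11\sigma$.

Up to rounding, $\epsilon\Delta$ is the difference of $V$ and $q+r\epsilon p$. So each of these two has entropy $\lesssim e+11\sigma$ given the other. As $H(V|q)\approx e$, the displayed claim follows. Moreover $H(V)\le\mu$, so
\[
H(\epsilon p,q|V)=e+H(q)+H(V|q)-H(V)\gtrsim2e-\sigma .
\]
Hence $\sigma(\epsilon p,q|V)\lesssim2(e+11\sigma)-(2e-\sigma)=23\sigma$.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:49}}
Take $\beta=\max\{\beta^{(1)},\beta^{(2)},4/9\}$. Write $\lv{x}{s}=P^{-s/2}x$, and set
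\[
b_1=H(u|\lv{u}{\beta},W_1),\qquad b_2=H(v|\lv{v}{\beta},W_2).
\]
Thus $b_i$ is the entropy of the interference in the lowest $\beta$ power levels at user $i$. We claim that
\begin{equation}\label{eq:key}
H(\rho u|W_2)\lesssim H(v|W_2)+b_2 .
\end{equation}
Let $p=\rho u$ and $q=v$. Since $1-\beta\le5\beta/4$, the entries of $\lv{p}{5\beta/4}$ in block $\ell$ are $O(1+\|h_\ell\|)$.

\subsubsection{The upper levels of $p$}
For $s\in\{0,\beta/4,\beta/2,3\beta/4\}$, put $q'=q+P^{-(\beta-s)/2}p$. Then
\[
\lv{q'-q}{s}=\lv{p}{\beta},\qquad \lv{q'-q}{s+\beta/4}=\lv{p}{5\beta/4}.
\]
The first identity, the second identity, and Lemma~\ref{lem:shift}(c) give in turn
\[
H(\lv{p}{\beta}|q)\lesssim H(\lv{q'}{s}|q)\lesssim H(\lv{q'}{s}|\lv{q'}{s+\beta/4})\approx H(\lv{q}{s}|\lv{q}{s+\beta/4}).
\]
The four right sides sum to $b_2$ up to rounding. Hence $H(\lv{p}{\beta}|q)\lesssim b_2/4$.

\subsubsection{The lower levels of $p$}
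Let $U=(\lv{p}{\beta},\lv{q}{\beta})$. For $|r|\le1$, Lemma~\ref{lem:shift}(c) gives
\[
H(q+rp,U)\approx H(q+rp,\lv{p}{\beta})\approx H(q,\lv{p}{\beta})\approx H(q,U).
\]
So, conditioned on $U$, we have $\mu\approx H(q|U)\le b_2$. Lemma~\ref{lem:KT}(a) gives $H(p|U)\lesssim7\mu-3H(p,q|U)$, and therefore $H(p|U)\lesssim\frac74H(q|U)$. Combining the two steps,
\[
H(p)\lesssim H(U)+\tfrac74H(q|U)\approx H(q,\lv{p}{\beta})+\tfrac34H(q|U)\lesssim H(q)+\tfrac14b_2+\tfrac34b_2 .
\]
This proves \eqref{eq:key}.

\subsubsection{Combining the two users}
In this step all conditioning on messages is displayed. The lowest levels at user 1 hold at most $n\beta\log P$ bits, of which $b_1$ are interference. So
\[
nR_1\lesssim I(W_1;\lv{u}{\beta})+I(W_1;u|\lv{u}{\beta})\lesssim H(\rho u|W_2)+n\beta\log P-b_1 .
\]
Add the bound on $R_2$ from \eqref{eq:fano} and apply \eqref{eq:key}:
\[
n(R_1+R_2)\lesssim n(1+\beta)\log P+b_2-b_1 .
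\]
Interchanging the users gives the same bound with $b_1-b_2$. The average of the two bounds proves the theorem. \hfill$\blacksquare$

\subsection{Proof of Theorem~\ref{thm:face}}
Take $\beta=\beta^{(2)}$, and let $v'=[v+\rho u]$ be the signal of a virtual user. Below, $C$ denotes constants that depend only on $T$. We will build a variable that is nearly common to $v$ and $v'$, and that leaves only about $H(v'|v)$ bits of $\rho u$ unknown. We first do this inside one block.

\begin{lemma}\label{lem:in}
Let $U$ be a past variable for block $\ell$. There is a variable $V$, generated from $(v_\ell,U,W_2,\Omega)$ and independent randomness, such that
\[
I(V;Z_\ell|v'_\ell,U)\lesssim C\,\Theta_\ell(U),\qquad
H(\rho u_\ell|V,U)\lesssim H(v'_\ell|v_\ell,U)+C\,\Theta_\ell(U).
\]
\end{lemma}
\begin{IEEEproof}
Drop $\ell$ and $U$. We define $V_1,\dots,V_{T-1}$ in turn, and set $\sigma_t=\sigma(\rho_tu^t,v^t|V^{t-1})$. Let $V_t$ be the variable of Lemma~\ref{lem:KT}(b) for $p=\rho_tu^t$, $q=v^t$ and $\epsilon=\rho_{t+1}/\rho_t$, conditioned on $V^{t-1}$. Then $V^t$ is generated from $v^t$, and
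\[
\sigma(\rho_{t+1}u^t,v^t|V^t)\lesssim23\sigma_t.
\]

Now append slot $t+1$ to this pair. For $w=v+r\rho_{t+1}u$ with $|r|\le1$, Lemma~\ref{lem:shift}(a) gives
\[
H(w_{t+1}|w^t,V^t)\le H(w_{t+1}|w^t)\approx H(v_{t+1}|v^t).
\]
So $\mu$ grows by $\lesssim H(v_{t+1}|v^t)$. By \eqref{eq:scale}, the joint entropy of the pair grows by at least
\[
H(\rho_{t+1}u_{t+1},v_{t+1}|Z^t,V^t)\gtrsim H(Z_{t+1}|Z^t)-\alpha_{t+1}\log P .
\]
Hence $\sigma_{t+1}\lesssim23\sigma_t+\theta_{t+1}$, and likewise $\sigma_1\lesssim\theta_1$. Every $\theta_t\gtrsim0$, so $\sigma_t\lesssim C\,\Theta_\ell(U)$ for all $t$.

Let $V=V^{T-1}$. The chain rule and Lemma~\ref{lem:KT}(b), with $r=\rho/\rho_{t+1}$, give
\[
I(V;Z|v')\le\sum_{t<T}\big(H(V_t|v'^{\,t},V^{t-1})-H(V_t|v^t,V^{t-1})\big)\lesssim11\sum_{t<T}\sigma_t .
\]
By Lemma~\ref{lem:KT}(a), $I(\rho u;v|V)\lesssim I(\rho_Tu;v|V)\lesssim4\sigma_T$. Since $H(\rho u|v)\approx H(v'|v)$, the second claim follows.
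\end{IEEEproof}

\subsubsection{The slack in the known bound}
Let $S=2H(v)+n\bar\alpha\log P-H(Z)$. By \eqref{eq:fano},
\begin{equation}\label{eq:S}
S\lesssim n\big((2+\bar\alpha)\log P-R_1-2R_2\big).
\end{equation}
Lemma~\ref{lem:shift} gives $H(v_\ell|v'_{<\ell})\approx H(v'_\ell|v'_{<\ell})$ and $H(v')\approx H(v)$. So Lemma~\ref{lem:block}, with $U=v_{<\ell}$ and with $U=v'_{<\ell}$, yields
\begin{equation}\label{eq:mem}
\sum_\ell I(Z_\ell;Z_{<\ell}|v_{<\ell})\lesssim S,\qquad\sum_\ell I(Z_\ell;Z_{<\ell}|v'_{<\ell})\lesssim S .
\end{equation}

\subsubsection{Rerunning each block}
To handle the memory between blocks we use conditionally independent copies. This is the method of Zhang and Yeung \cite{ZY}, with a tradeoff between $k$ and $1/k$ like that in the inequalities of Mat\'u\v s \cite{Mat}.

Fix an integer $k\ge1$. For each $\ell$, draw $k$ independent reruns of block $\ell$. A rerun is a sample of the channel data and the signal $Z_\ell$ of that block, from their conditional law given $W_2$, $Z_{<\ell}$ and the earlier channel data. The channel data of the reruns are independent of the original system, and we add them to $\Omega$.

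Let $\tilde Z_{\ell,1},\dots,\tilde Z_{\ell,k}$ be the rerun signals, and let $U_\ell$ collect those of blocks $1,\dots,\ell$. Then $U_\ell$ is a past variable for block $\ell$, and
\[
H(U_L|Z)=k\sum_\ell H(Z_\ell|Z_{<\ell}).
\]
Define $D_\ell=I(Z_\ell;Z_{<\ell}|U_\ell)=H(Z_\ell|U_\ell)-H(Z_\ell|Z_{<\ell})$ and $D=\sum_\ell D_\ell$.

The true run of block $\ell$ and its reruns, each with its own channel data, are exchangeable given the past. Later channel data are independent of all of them. Hence, for each $j$,
\[
H(Z_\ell|U_\ell)\le H(\tilde Z_{\ell,j}|U_{\ell-1},\tilde Z_{\ell,1},\dots,\tilde Z_{\ell,j-1}).
\]
Summing over $j$ and $\ell$ gives
\begin{equation}\label{eq:D}
kD\le I(U_L;Z)\le H(Z)\lesssim2n\log P .
\end{equation}
Also $H(U_L|v)\le k\sum_\ell H(Z_\ell|v_{<\ell})$, and likewise for $v'$. So \eqref{eq:mem} gives
\begin{equation}\label{eq:common}
I(U_L;Z|v)\lesssim kS,\qquad I(U_L;Z|v')\lesssim kS .
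\end{equation}

\subsubsection{Combining the blocks}
We have $H(v_\ell|U_\ell)\le H(v_\ell|v_{<\ell})+D_\ell$ and $H(Z_\ell|U_\ell)\ge H(Z_\ell|Z_{<\ell})$. Therefore $\sum_\ell\Theta_\ell(U_\ell)\le S+2D$.

Apply Lemma~\ref{lem:in} with $U=U_\ell$, independently in each block, to obtain variables $V^{(\ell)}$. Let $\Gamma=(U_L,V^{(1)},\dots,V^{(L)})$. By \eqref{eq:common} and the first claim of that lemma,
\[
I(\Gamma;Z|v)\lesssim kS,\qquad I(\Gamma;Z|v')\lesssim kS+C(S+D).
\]
Since $I(\Gamma;v)\le I(v;v')+I(\Gamma;Z|v')$, it follows that
\begin{equation}\label{eq:G1}
I(\Gamma;Z)=I(\Gamma;v)+I(\Gamma;Z|v)\lesssim I(v;v')+2kS+C(S+D).
\end{equation}

Next, $H(v'_\ell|v_\ell,U_\ell)\le H(v'_\ell|v_\ell,Z_{<\ell})+D_\ell$. By \eqref{eq:mem},
\[
\sum_\ell H(v'_\ell|v_\ell,Z_{<\ell})\le H(v,v')-\sum_\ell H(v_\ell|Z_{<\ell})\lesssim H(v'|v)+S .
\]
The second claim of Lemma~\ref{lem:in} now gives
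\begin{equation}\label{eq:G2}
H(\rho u|\Gamma)\le\sum_\ell H(\rho u_\ell|V^{(\ell)},U_\ell)\lesssim H(v'|v)+C(S+D).
\end{equation}
Add \eqref{eq:G1} and \eqref{eq:G2}, and use $I(v;v')+H(v'|v)=H(v')\approx H(v)$. The result is
\[
H(\rho u)\lesssim H(v)+(2k+C)S+CD .
\]
Let $\delta=2+\bar\alpha-d_1-2d_2\in[0,3]$. By \eqref{eq:fano}, \eqref{eq:scale}, \eqref{eq:S} and \eqref{eq:D}, for every $k$,
\[
d_1+d_2\le1+\beta+(2k+C)\delta+C/k .
\]
Take $k=\lceil\delta^{-1/2}\rceil$ if $\delta>0$, and let $k\to\infty$ if $\delta=0$. \hfill$\blacksquare$

\section{Conclusions}
For the two-user MISO BC with evolving CSIT, the optimality of the Chen--Elia region is equivalent to a Kakeya estimate in $\C^{T+1}$. With the Kakeya maximal estimate as a cited input, the DoF region is determined for every coherence period and every feedback quality.

Without that input, we have determined the region for a common delayed quality $\beta\ge4/9$, and the exact threshold at which delayed CSIT is as good as perfect. We have no proof of the remaining cases that avoids the input. Theorem~\ref{thm:equiv} shows that a proof covering all of them would itself prove $(\mathsf K_T)$.

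\appendices
\section{Further details on the Kakeya estimates}\label{app:kak}
\subsection{Proof of Lemma~\ref{lem:MK}}
Let $m=2T+1$ and fix $\operatorname{Im}z$. The corresponding slice of $\tau_p$ is a real tube in $[0,1]\times\R^{2T}$ with direction $(1,p)$.

Divide the coordinate $w$ by $N$. Each slice then lies in $O(1)$ tubes of unit length and radius $O(1/N)$, with direction $(1,p/N)$. These directions split into $O(1)$ families that are separated at the scale of the radius. Apply $(\mathsf M_m)$ to each family, undo the scaling, and integrate over $\operatorname{Im}z$. For every $\varepsilon>0$ this gives
\[
\int\Big(\sum_p1_{\tau_p}\Big)^{\frac m{m-1}}\le C'_\varepsilon N^\varepsilon|\Pc| .
\]
By H\"older's inequality,
\[
\eta|\Pc|\le\int_E\sum_p1_{\tau_p}\le|E|^{1/m}\big(C'_\varepsilon N^\varepsilon|\Pc|\big)^{(m-1)/m}.
\]
Taking $\varepsilon=\eta/m$ gives $|E|\ge N^{-\eta}|\Pc|$ for large $N$. \hfill$\blacksquare$

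\subsection{Proof of Lemma~\ref{lem:EK}}
We may assume that $N$ is large and $\eta<1$. At a cost of $O(1)$, we may also assume that $p$ has Gaussian integer entries.

Let $J=\lfloor-\log\Pr(p)\rfloor$. Since $\E J\le H(p)=O(\log N)$, we have $H(J)=O(\log\log N)$. Write $q=\phi(p,\omega)$ with $\omega$ independent of $p$. Conditioning on $(J,\omega)$ lowers $H(p)$ by $H(J)$ and does not raise $H(q+zp)$. So it suffices to treat the case where $q=\phi(p)$, and where the probabilities of $p$ on its support $\Pc$ differ by at most a factor of 2.

Call a lattice point $c$ \emph{heavy at $z$} if $\Pr([q+zp]=c)\ge N^\eta/|\Pc|$. Let
\[
E=\{(z,w):\ z\in Q,\ \|w-c\|_\infty\le3\text{ for some $c$ that is heavy at }z\}.
\]
At most $N^{-\eta}|\Pc|$ points are heavy at each $z$, so $|E|<N^{-\eta/2}|\Pc|$ for large $N$. Then $(\mathsf K_T)$, with parameter $\eta/2$, gives $\sum_p|E\cap\tau_p|<\frac\eta2|\Pc|$.

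If $[\phi(p)+zp]$ is heavy at $z$, then the whole cross-section of $\tau_p$ at $z$ lies in $E$. So for $z$ uniform on $Q$, the point $[q+zp]$ is heavy with probability less than $\eta$. Therefore
\[
\int_QH(q+zp)\,dz\ge(1-\eta)\big(\log|\Pc|-\eta\log N\big)\ge H(p)-O(\eta\log N),
\]
because $H(p)\le\log|\Pc|=O(\log N)$. Renaming $\eta$ completes the proof. \hfill$\blacksquare$

\section{Proof of corollaries}\label{app:cor}
\subsection{Proof of Corollary~\ref{cor:target}}
Substitute $d_1=d_2=d'$ in \eqref{eq:old} and \eqref{eq:sum}.

\subsection{Proof of Corollary~\ref{cor:K}}
Let $v^{(k)}$ be the discretized signal of user $k$, and let $W_k^K=(W_k,\dots,W_K)$. Fano's inequality gives
\[
nR_k\lesssim H(v^{(k)}|W_{k+1}^K)-H(v^{(k)}|W_k^K).
\]
The proof of \eqref{eq:pair} applies unchanged to users $k-1$ and $k$, with $W_k^K$ in place of $W_2$ and with the other users' channel data included in $\Omega$. Hence
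\[
H(v^{(k-1)}|W_k^K)\lesssim H(v^{(k)}|W_k^K)+n(\beta^{(k)}+\eta)\log P.
\]
Sum the rate bounds, use $H(v^{(K)})\lesssim n\log P$, and let $P\to\infty$ and then $\eta\to0$.

\subsection{Proof of Corollary~\ref{cor:thr}}
Sufficiency is \cite[Theorem 1]{CE13}. For necessity, suppose that $\Dc$ is the region \eqref{eq:old}.

If $2\bar\alpha^{(1)}-\bar\alpha^{(2)}<1$, the region has a corner at which both weighted bounds in \eqref{eq:old} are equalities. At this corner $d_1+d_2=(4+\bar\alpha^{(1)}+\bar\alpha^{(2)})/3$. The two forms of Theorem~\ref{thm:face} give $\beta^{(i)}\ge(1+\bar\alpha^{(1)}+\bar\alpha^{(2)})/3$ for $i=1,2$.

Otherwise the region contains $(1,\frac{1+\bar\alpha^{(2)}}2)$, at which $d_1+2d_2=2+\bar\alpha^{(2)}$. Theorem~\ref{thm:face} gives $\beta^{(2)}\ge\frac{1+\bar\alpha^{(2)}}2$. In this case we also have $\beta^{(1)}\ge\bar\alpha^{(1)}\ge\frac{1+\bar\alpha^{(2)}}2$.

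\begin{thebibliography}{99}
\bibitem{MAT} M. A. Maddah-Ali and D. Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, 2012; arXiv:1010.1499.
\bibitem{YKGY} S. Yang, M. Kobayashi, D. Gesbert, and X. Yi, ``Degrees of freedom of time correlated MISO broadcast channel with delayed CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2013; arXiv:1203.2550.
\bibitem{GJ} T. Gou and S. A. Jafar, ``Optimal use of current and outdated channel state information: Degrees of freedom of the MISO BC with mixed CSIT,'' \emph{IEEE Commun. Lett.}, 2012.
\bibitem{KGZE} P. de Kerret, D. Gesbert, J. Zhang, and P. Elia, ``Optimal DoF of the $K$-user broadcast channel with delayed and imperfect current CSIT,'' arXiv:1604.01653.
\bibitem{CE12} J. Chen and P. Elia, ``MISO broadcast channel with delayed and evolving CSIT,'' arXiv:1211.1622.
\bibitem{CE13} J. Chen and P. Elia, ``Toward the performance vs.\ feedback tradeoff for the two-user MISO broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, 2013; arXiv:1306.1751.
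\bibitem{DJ} A. Gholami Davoodi and S. A. Jafar, ``Aligned image sets under channel uncertainty: Settling conjectures on the collapse of degrees of freedom under finite precision CSIT,'' \emph{IEEE Trans. Inf. Theory}, 2016; arXiv:1403.1541.
\bibitem{DJ2} A. Gholami Davoodi and S. A. Jafar, ``Network coherence time matters: Aligned image sets and the degrees of freedom of interference networks with finite precision CSIT and perfect CSIR,'' arXiv:1705.02775.
\bibitem{Cor} A. C\'ordoba, ``The Kakeya maximal function and the spherical summation multipliers,'' \emph{Amer. J. Math.}, vol. 99, 1977.
\bibitem{WZ} H. Wang and J. Zahl, ``Volume estimates for unions of convex sets, and the Kakeya set conjecture in three dimensions,'' arXiv:2502.17655.
\bibitem{OAI} OpenAI, ``The Kakeya maximal conjecture in three dimensions,'' preprint, github.com/openai/math, Sept. 2026.
\bibitem{Tao} T. Tao, ``The Bochner--Riesz conjecture implies the restriction conjecture,'' \emph{Duke Math. J.}, vol. 96, 1999.
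\bibitem{Kul} N. Kulkarni, ``A Kakeya estimate for sticky sets using a planebrush,'' arXiv:2611.41538.
\bibitem{WSK} H. Weingarten, S. Shamai, and G. Kramer, ``On the compound MIMO broadcast channel,'' in \emph{Proc. ITA Workshop}, 2007.
\bibitem{TJSP} R. Tandon, S. A. Jafar, S. Shamai, and H. V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO BC,'' arXiv:1208.5071.
\bibitem{GR} B. Green and I. Z. Ruzsa, ``On the arithmetic Kakeya conjecture of Katz and Tao,'' \emph{Period. Math. Hungar.}, vol. 78, 2019.
\bibitem{KT} N. H. Katz and T. Tao, ``Bounds on arithmetic projections, and applications to the Kakeya conjecture,'' \emph{Math. Res. Lett.}, vol. 6, 1999.
\bibitem{ZY} Z. Zhang and R. W. Yeung, ``On characterization of entropy function via information inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol. 44, 1998.
\bibitem{Mat} F. Mat\'u\v s, ``Infinitely many information inequalities,'' in \emph{Proc. IEEE ISIT}, 2007.
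\end{thebibliography}
\end{document}
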